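\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cDD}{\overline{\mathbb{D}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal Rates of Convergence for Rectangle Tilings of Orthodiagonal Maps}
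\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The construction of Brooks, Smith, Stone and Tutte turns an orthodiagonal map with four marked boundary vertices into a tiling of a rectangle. Binder and Pechersky showed that if the maps approximate a bounded simply connected domain with four marked prime ends, then the tilings converge on compacts to the conformal map onto a rectangle. Their proof gives no rate.

\medskip\noindent We find the optimal rate. If the mesh and the boundary error are at most $\eta$, then the extremal length is approximated to within $O(\eta^{1/2})$, and so is the conformal map on compacts. No regularity is required of the domain or of the faces. When the domain is the one covered by the map, the estimate holds up to the boundary, weakening to $O(\eta^{1/4})$ only near the four corners. More generally, if the Riemann map is $\alpha$-H\"older with $\frac12\le\alpha<1$, the two exponents are $\alpha$ and $\alpha/2$. All of these exponents are sharp.
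\end{abstract}

\tableofcontents

\section{Introduction}

Many scaling limits of critical planar lattice models are found by showing that a discrete holomorphic function converges to the solution of a boundary value problem. Cardy's formula \cite{Sm01} and the conformal invariance of the Ising model \cite{CS12} are well known examples. Such limits should not depend on the lattice, so one wants convergence theorems that ask as little of the lattice as possible. Orthodiagonal maps, which are quadrangulations whose faces have perpendicular diagonals, are a natural setting for this \cite{Sk13,GJN20}. They include isoradial graphs and double circle packings. Their faces may be arbitrarily thin, non-convex, or of very different sizes.

An orthodiagonal map with four marked boundary vertices is an electrical network, and by a theorem of Brooks, Smith, Stone and Tutte \cite{BSST40} it determines a tiling of a rectangle with one tile for each face. Sending faces to tiles is a discrete version of the conformal map onto a rectangle. Georgakopoulos and Panagiotis \cite{GP19} proved convergence to that conformal map on the square grid. Albin, Lind and Poggi-Corradini \cite[Theorem 3]{ALP21} treated general orthodiagonal maps in quadrilaterals bounded by analytic arcs. Their error bound is $O(|\log\eta|^{-1/2})$, where $\eta$ bounds the mesh and the boundary error. Binder and Pechersky \cite[Theorem 2.15]{BP24} then proved convergence on compacts in every bounded simply connected domain, by a compactness argument that gives no rate.

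In this paper we determine the rate, under exactly the hypotheses of \cite{BP24}. Let $\phi$ and $L$ be the conformal map and the extremal length, and let $\phi_G$ and $L_G$ be their discrete counterparts. We show that in every domain
\[
|L_G-L|\lesssim\eta^{1/2},\qquad |\phi_G(z)-\phi(z)|\lesssim\frac{\eta^{1/2}}{\eta^{1/4}+\dist(\phi(z),\text{corners})}.
\]
The second bound holds outside a thin boundary layer. It holds everywhere if the discrete boundary follows the continuous one as a parametrized curve. After mapping the rectangles to the disk, it says that the discrete Riemann map is within $O(\eta^{1/2})$ of the true one. If the Riemann map is $\alpha$-H\"older with $\frac12\le\alpha<1$, we may replace $\eta^{1/2}$ by $\eta^\alpha$ and $\eta^{1/4}$ by $\eta^{\alpha/2}$. These exponents cannot be improved, even for maps made of rhombi. For $\alpha=1$, which covers smooth and convex domains, we obtain $\eta\log^2(1/\eta)$ and show that one logarithm is necessary. We do not determine the exact power of the logarithm in that case.

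Earlier rates on orthodiagonal maps mostly concern the Dirichlet problem. Gurel-Gurevich, Jerison and Nachmias \cite{GJN20} obtained a logarithmic rate. Bou-Rabee and Gwynne \cite{BG24} obtained a polynomial rate when the continuous solution is smooth up to the boundary. Pechersky \cite{P25} obtained a polynomial rate, with a non-sharp exponent, for H\"older data in simply connected domains. Tilings solve a mixed Dirichlet--Neumann problem, so these results do not apply to them. The closest precedent for our exponents is the work of Bobenko and Skopenkov \cite{BS16} on period matrices of polyhedral surfaces. There the rate is governed by the cone angles, and the triangulations are required to have angles bounded below. Convergence is also known for circle packings \cite{RS87,HS96} and for Tutte embeddings \cite{BCLR25}. For a nonlinear discrete uniformization, Lin and Liu \cite{LL26} recently proved convergence up to the boundary, without a rate.

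Our proof builds on several existing ideas. Bounding oscillations by following level lines across an annulus is a form of the extremal length arguments of \cite{GJN20,BP24}. The principle that discrete holomorphic functions are nearly holomorphic in a weak sense is used in \cite{CLR23}, and quantitatively, for harmonic functions, in \cite{P25}. We pair the error with a Schwarz kernel, in the spirit of the Aubin--Nitsche duality argument for finite elements. Two further points make the result sharp. First, an integral means estimate of Clunie and Pommerenke \cite{CP67} shows that the Riemann map can attain its worst H\"older behavior only on a sparse set. Second, tiles do not overlap, so the discrete energy of a region is controlled by the very error we are estimating. If $M$ is that error and $\om$ is the target rate, these facts lead to an inequality of the form $M\le\frac12M+K\sqrt{M\om}$.

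\subsection{Organization}

\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and ends with the main result, Theorem \ref{thm:main}.
\item Section \ref{sec:cont} contains two estimates for conformal maps near the boundary.
\item Section \ref{sec:disc} shows that tiling maps have a coarse upper gradient and satisfy an approximate Cauchy--Riemann equation up to the boundary.
\item Section \ref{sec:conv} proves Theorem \ref{thm:main}, first for the domain covered by the orthodiagonal map and then in general.
\item Section \ref{sec:opt} shows that the rates are optimal.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $|E|$ for the area of a set $E$, and $dA$ for area measure. Throughout, $\alpha\in[\frac12,1]$ and $\Lambda\ge1$ are fixed. The constants $c,K,K_1,\dots$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$ and $\Lambda$. The values of $c$ and $K$ may change from line to line.

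\subsection{Orthodiagonal Maps and Tilings of Rectangles}

An \textbf{orthodiagonal map} $G$ is a finite connected plane graph with straight edges, whose outer face is bounded by a simple closed curve and whose inner faces are quadrilaterals with orthogonal diagonals. From now on, a \textbf{face} is a closed inner face. Faces need not be convex. The \textbf{mesh} of $G$ is the length of its longest edge, and $\hG$ is the interior of the union of the faces. If the mesh is at most $\eps$, every face has diameter at most $2\eps$.

The graph $G$ is bipartite, with \textbf{primal} vertices $V^\bullet$ and \textbf{dual} vertices $V^\circ$. We write a face as $Q=[v_1,w_1,v_2,w_2]$, in counterclockwise order with $v_1,v_2\in V^\bullet$. Its diagonals $e_Q^\bullet=v_2-v_1$ and $e_Q^\circ=w_2-w_1$ satisfy
\begin{equation}\label{eq:diag}
e_Q^\circ=i\,c_Q\,e_Q^\bullet\quad\text{with } c_Q>0,\qquad |Q|=\tfrac12|e_Q^\bullet||e_Q^\circ|.
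\end{equation}
The primal diagonals, with conductances $c_Q$, form a network $G^\bullet$.

An \textbf{orthodiagonal rectangle} is an orthodiagonal map with four distinct primal boundary vertices $A^\bullet,B^\bullet,C^\bullet,D^\bullet$ in counterclockwise order. They divide $\partial\hG$ into four closed \textbf{sides}, the first running from $A^\bullet$ to $B^\bullet$. The \textbf{discrete arcs} $[A^\bullet,B^\bullet]$ and $[C^\bullet,D^\bullet]$ consist of the primal vertices on the first and third sides. The discrete arcs $[B^\circ,C^\circ]$ and $[D^\circ,A^\circ]$ consist of the dual vertices on the second and fourth sides. Each edge of a side has an endpoint in the corresponding discrete arc. Let $L_G$ be the effective resistance between $[A^\bullet,B^\bullet]$ and $[C^\bullet,D^\bullet]$ in $G^\bullet$.

\begin{thm}[\cite{BSST40}; see {\cite[Section 2.3]{BP24}}]\label{thm:bsst}
There are functions $h:V^\bullet\to[0,L_G]$ and $\tilde h:V^\circ\to[0,1]$ with
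\[
h=0\text{ on }[A^\bullet,B^\bullet],\quad h=L_G\text{ on }[C^\bullet,D^\bullet],\quad \tilde h=0\text{ on }[B^\circ,C^\circ],\quad \tilde h=1\text{ on }[D^\circ,A^\circ],
\]
such that on every face the increments $\Delta_Qh=h(v_2)-h(v_1)$ and $\Delta_Q\tilde h=\tilde h(w_2)-\tilde h(w_1)$ satisfy
\begin{equation}\label{eq:CR}
\Delta_Q\tilde h=c_Q\,\Delta_Qh .
\end{equation}
Let $R_Q$ be the closed, possibly degenerate, rectangle with corners $h(v_j)+i\tilde h(w_k)$. The \textbf{tiles} $R_Q$ have disjoint interiors, and their union is $[0,L_G]\times[0,1]$.
\end{thm}

Put $\nu_Q=|\Delta_Qh|/|e^\bullet_Q|$. By \eqref{eq:diag} and \eqref{eq:CR},
\begin{equation}\label{eq:slope}
|R_Q|=2\nu_Q^2|Q|,\qquad |\Delta_Qh||e_Q^\circ|=|\Delta_Q\tilde h||e_Q^\bullet|=2\nu_Q|Q|=(2|Q||R_Q|)^{1/2}.
\end{equation}
For a subset $E$ of the closure of $\hG$, let $T(E)$ be the union of the tiles of all faces that meet $E$. Faces that share an edge have tiles that share a corner, and the faces containing a given point are linked through shared edges. Hence $T(E)$ is connected whenever $E$ is. The \textbf{tiling map} $\phi_G$ sends $z$ to a point of $T(\{z\})$. Our estimates hold for every choice of that point.

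\subsection{Conformal Rectangles and Riemann Maps}

A \textbf{conformal rectangle} is a bounded simply connected domain $\Omega$ with four prime ends $A,B,C,D$ in counterclockwise order. Its sides are the closed arcs of prime ends $I_1=[A,B]$, $I_2=[B,C]$, $I_3=[C,D]$ and $I_4=[D,A]$. For a unique $L>0$ there is a conformal map $\phi:\Omega\to\RR_L=(0,L)\times(0,1)$ sending $A,B,C,D$ to $i,0,L,L+i$. The number $L$ is the extremal length between $I_1$ and $I_3$. We always assume $\Lambda^{-1}\le L\le\Lambda$.

Let $\Theta=\Theta_L:\RR_L\to\DD$ be the conformal map that sends the center to $0$ with positive derivative, and let $S=\Theta^{-1}$. The \textbf{Riemann map} of the conformal rectangle and the \textbf{discrete Riemann map} of an orthodiagonal rectangle are
\[
f=\Theta_L\circ\phi,\qquad f_G=\Theta_{L_G}\circ\phi_G .
\]
We write $\psi=f^{-1}$, $z_0=\psi(0)$, $\rho=|\psi'(0)|$, $d(z)=\dist(z,\partial\Omega)$ and $y(\zeta)=1-|\zeta|$. Let $a_1,\dots,a_4\in\partial\DD$ be the images of the corners under $\Theta$. Let $t(w)$ be the distance from $w$ to the corners of $\RR_L$, and let $\tau(\zeta)=\min_j|\zeta-a_j|$.

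By reflection, $\Theta_L$ extends to an elliptic function that depends smoothly on $L$. Its only critical points in $\overline{\RR_L}$ are simple ones at the corners. Therefore, for $w,w'\in\overline{\RR_L}$ with images $\zeta,\zeta'$,
\begin{equation}\label{eq:theta}
\begin{gathered}
\tau(\zeta)\asymp t(w)^2,\qquad |S'(\zeta)|\asymp\tau(\zeta)^{-1/2},\\
|\zeta-\zeta'|\asymp|w-w'|\big(t(w)+|w-w'|\big),\qquad |w-w'|\asymp\frac{|\zeta-\zeta'|}{(\tau(\zeta)+|\zeta-\zeta'|)^{1/2}} .
\end{gathered}
\end{equation}
Moreover, if $L'\asymp1$ and $\ell:\RR_L\to\RR_{L'}$ is the horizontal stretch, then
\begin{equation}\label{eq:stretch}
|\Theta_{L'}\circ\ell-\Theta_L|\lesssim|L'-L|\quad\text{on }\overline{\RR_L}.
\end{equation}
We also use that the extremal length of a disk with four marked points is a smooth function of their cross-ratio, with nonvanishing derivative.

We recall Koebe's estimates \cite[Section 1.3]{Po92}. If $\chi$ is univalent on $\DD$, then
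\begin{equation}\label{eq:koebe}
\begin{gathered}
\tfrac14(1-|\zeta|^2)|\chi'(\zeta)|\le\dist(\chi(\zeta),\partial\chi(\DD))\le(1-|\zeta|^2)|\chi'(\zeta)|,\qquad \Big|\frac{\chi''(\zeta)}{\chi'(\zeta)}\Big|\le\frac6{1-|\zeta|^2},\\
|\chi'(\zeta)|\ge\frac{1-|\zeta|}{(1+|\zeta|)^3}|\chi'(0)|,\qquad |\chi(\zeta)-\chi(0)|\ge\tfrac14|\zeta||\chi'(0)| .
\end{gathered}
\end{equation}

The rate of convergence will be the following quantity, which makes sense for any conformal map $f:\Omega\to\DD$:
\[
\om_\alpha(\eta)=\sup_{z\in\Omega}\,(1-|f(z)|)\,\min\{1,\eta/d(z)\}^\alpha .
\]
Thus $\om\ge\om_\alpha(\eta)$ if and only if
\begin{equation}\label{eq:hyp}
y(\zeta)\le\om\max\{1,d(\psi(\zeta))/\eta\}^\alpha\qquad\text{for all }\zeta\in\DD.
\end{equation}
Clearly $\om_1\le\om_\alpha\le1$, and $\om_\alpha(\lambda\eta)\le\lambda^\alpha\om_\alpha(\eta)$ for $\lambda\ge1$.

If $f$ is $\alpha$-H\"older at the boundary, meaning that $1-|f|\le H(d/\rho)^\alpha$, then $\om_\alpha(\eta)\le H(\eta/\rho)^\alpha$. This holds with $\alpha=1$ for smooth or convex domains, and with $\alpha=\pi/\vartheta$ for a polygon whose largest angle is $\vartheta>\pi$. By \eqref{eq:koebe} we always have $d\circ\psi\ge\rho y^2/16$. Hence, in \emph{every} domain,
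\begin{equation}\label{eq:half}
\om_{1/2}(\eta)\le4(\eta/\rho)^{1/2}.
\end{equation}
For $0<\om<1$ we write
\[
\om^*=\om\quad\text{if }\alpha<1,\qquad\qquad \om^*=\om\log^2(1/\om)\quad\text{if }\alpha=1 .
\]

\subsection{Orthodiagonal Approximations and the Main Result}

We use the notion of approximation from \cite[Section 2.4]{BP24}. An orthodiagonal rectangle $G$ is a \textbf{$(\delta,\eps)$-good interior approximation} of a conformal rectangle $\Omega$ if $\hG\subseteq\Omega$, the mesh of $G$ is at most $\eps$, and the following holds for $j=1,\dots,4$. For each vertex $v$ of the $j$-th discrete arc, some crosscut of $\Omega$ of length less than $\delta$ separates $v$ from the side opposite to $I_j$, and the closure of the piece containing $v$ meets $I_j$. The map $f$ extends continuously to the closure of $\hG$ (see Section \ref{sec:cont}). In this way, points of $\partial\hG\cap\partial\Omega$ are regarded as prime ends.

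\begin{thm}\label{thm:main}
There are $c,K>0$, depending only on $\alpha$ and $\Lambda$, with the following property. Let $G$ be a $(\delta,\eps)$-good interior approximation of a conformal rectangle $\Omega$ with $\Lambda^{-1}\le L\le\Lambda$. Suppose that $\om=\om_\alpha(\delta+\eps)$ is at most $c$. Then:
\begin{enumerate}[(i)]
\item $|L_G-L|\le K\om^*$.
\item Every $z\in\Omega$ with $|f(z)|<1-\om$ lies in $\hG$ and satisfies
\begin{equation}\label{eq:main}
|f_G(z)-f(z)|\le K\om^*,\qquad |\phi_G(z)-\phi(z)|\le\frac{K\om^*}{\sqrt{\om^*}+t(\phi(z))}.
\end{equation}
\item Suppose that some orientation-preserving homeomorphism $\sigma:\partial\hG\to\partial\DD$ satisfies $|\sigma-f|\le\lambda$ on $\partial\hG$. Then \eqref{eq:main} holds on the whole closure of $\hG$, with $\om^*+\lambda$ in place of $\om^*$. If $\Omega=\hG$, we may take $\lambda=0$.
\end{enumerate}
\end{thm}

Taking $\alpha=\frac12$ and using \eqref{eq:half}, we obtain a statement with no hypothesis on the domain.

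\begin{cor}\label{cor:univ}
Let $G$ be a $(\delta,\eps)$-good interior approximation of any conformal rectangle, and let $\eta=(\delta+\eps)/\rho$. There are $c,K>0$ depending only on $L$ such that, if $\eta\le c$, then
\[
|L_G-L|\le K\eta^{1/2},\qquad |\phi_G(z)-\phi(z)|\le\frac{K\eta^{1/2}}{\eta^{1/4}+t(\phi(z))}
\]
whenever $|f(z)|<1-4\eta^{1/2}$. If $\Omega=\hG$, the second bound holds on all of $\overline\Omega$.
\end{cor}

Since $\rho$ and $L$ depend only on the conformal rectangle, this contains \cite[Theorem 2.15]{BP24}.

\section{Conformal Maps near the Boundary}\label{sec:cont}

In this section $f$ is any conformal map of a bounded simply connected domain $\Omega$ onto $\DD$, and $\psi=f^{-1}$. We first show that $\om_1$ controls the oscillation of $f$.

\begin{lem}\label{lem:diam}
For every $\eta>0$ and every connected $E\subseteq\Omega$,
\[
\diam f(E)\lesssim\om_1(\eta)\,(1+\diam(E)/\eta).
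\]
\end{lem}

\begin{proof}
Put $\om=\om_1(\eta)$ and $s=\diam f(E)$. We may assume $s>2\om$. Choose $\zeta_1,\zeta_2\in f(E)$ with $|\zeta_1-\zeta_2|\ge s/2$. Let $y_*=\max\{y(\zeta_1),s/2\}$, and let $\zeta_*$ be the point of $[0,\zeta_1]$ with $y(\zeta_*)=y_*$. Let $\mu$ be an automorphism of $\DD$ with $\mu(0)=\zeta_*$, and put $\chi=\psi\circ\mu$. For $\zeta\in f(E)$ we have $|1-\bar\zeta_*\zeta|\le2y_*+|\zeta-\zeta_*|\le5y_*$. Hence
\[
|\mu^{-1}(\zeta_1)-\mu^{-1}(\zeta_2)|\ge s/(50y_*).
\]
If $y_*=y(\zeta_1)$, then $\mu^{-1}(\zeta_1)=0$ and we apply the last inequality in \eqref{eq:koebe}. Otherwise $y_*=s/2$ and we apply Lemma \ref{lem:wolff}. In both cases
\[
\diam E\gtrsim(s/y_*)|\chi'(0)|\ge(s/y_*)\,d(\psi(\zeta_*)).
\]
Since $y_*>\om$, \eqref{eq:hyp} with $\alpha=1$ gives $d(\psi(\zeta_*))\ge\eta y_*/\om$. So $s\lesssim\om\diam(E)/\eta$.
\end{proof}

By \eqref{eq:half}, $\om_1(\eta)\to0$ as $\eta\to0$. The lemma therefore shows that $f$ extends continuously to the closure of any Jordan polygon contained in $\Omega$. By approximation from inside, the estimate remains true for connected subsets of that closure.

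By \eqref{eq:hyp}, the image of the $\eta$-neighborhood of $\partial\Omega$ lies in an annulus of width $\om_\alpha(\eta)$. For $\alpha<1$, the next lemma says that it fills only a small part of that annulus, at every scale. This gain is what removes the logarithms from our estimates. Put
\[
\kappa=\tfrac1{36}(1/\alpha-1)^2 .
\]

\begin{lem}\label{lem:layer}
Let $\om\ge\om_\alpha(\eta)$ and $E=\{\zeta\in\DD:d(\psi(\zeta))\le\eta\}$. Then $E\subseteq\{y\le\om\}$, and for every disk $\mathcal B$ of radius $s$,
\[
|E\cap\mathcal B|\lesssim s\,\om\,(\om/s)^\kappa .
\]
\end{lem}

\begin{proof}
The inclusion is \eqref{eq:hyp}, and it implies the estimate when $\alpha=1$. Let $\alpha<1$. The estimate is trivial if $s\le2\om$, and the case $s>\frac12$ follows from the case $s=\frac12$ by covering $\DD$. So suppose that $2\om<s\le\frac12$ and that $\mathcal B$ meets $E$. Then $\mathcal B\subseteq B(\xi,3s)$ for some $\xi\in\partial\DD$.

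Put $u=\om/s$ and $\zeta_*=(1-s)\xi$. Let $\mu$ be an automorphism of $\DD$ with $\mu(0)=\zeta_*$, and let $\chi=\psi\circ\mu$. By \eqref{eq:koebe} and \eqref{eq:hyp},
\[
|\chi'(0)|\ge d(\psi(\zeta_*))\ge\eta u^{-1/\alpha}.
\]
On $\mathcal B\cap\DD$ we have $|(\mu^{-1})'|\asymp1/s$. So on the set $E'=\mu^{-1}(E\cap\mathcal B)$ we have $y\le Ku$. By \eqref{eq:koebe} we also have $y|\chi'|\le4\eta$ on $E'$, and therefore $|\chi'(0)/\chi'|\ge yu^{-1/\alpha}/4$ there.

Take $p=(1/\alpha-1)/18$, so that $9p^2=\kappa$ and $p(1/\alpha-1)=2\kappa$. Apply Lemma \ref{lem:means} and Markov's inequality on each circle. Since $p+\kappa<\frac12$, we get
\[
|E'|\lesssim\int_0^{Ku}(u^{1/\alpha}/y)^p\,y^{-\kappa}\,dy\lesssim u^{1+\kappa}.
\]
Finally, $|E\cap\mathcal B|\asymp s^2|E'|$.
\end{proof}

\section{Regularity of the Tiling Maps}\label{sec:disc}

Throughout this section and Section \ref{sec:own}, $G$ is an orthodiagonal rectangle of mesh at most $\eps$, and $\Omega=\hG$, with the same marked points. We fix $\om$ with $\om_\alpha(\eps)\le\om\le c$. By Lemma \ref{lem:diam}, there is $K_1\ge1$ such that
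\begin{equation}\label{eq:small}
\diam f(E)\le K_1\om\quad\text{for every connected }E\subseteq\overline\Omega\text{ with }\diam E\le100\eps .
\end{equation}
The images under $f$ of opposite sides are at distance at least some $c_0=c_0(\Lambda)>0$. We take $c<c_0/K_1$, so that no set $E$ as in \eqref{eq:small} meets two opposite sides. Let $\NN(z,r)$ be the set of points joined to $z$ by a path in $\overline\Omega$ of diameter less than $r$.

\subsection{A Coarse Upper Gradient}

\begin{lem}\label{lem:chain}
Suppose that $x$ is not a value of $h$ and that the vertical line $\re w=x$ meets $R_Q$. Then there is a simple path of dual diagonals from $[B^\circ,C^\circ]$ to $[D^\circ,A^\circ]$ that uses the diagonal of $Q$ and only uses faces whose tiles meet this line. The analogous statement holds for horizontal lines and paths of primal diagonals from $[A^\bullet,B^\bullet]$ to $[C^\bullet,D^\bullet]$.
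\end{lem}

\begin{proof}
Label each face whose tile meets the line so that $h(v_1)<x<h(v_2)$, and orient its dual diagonal from $w_1$ to $w_2$. By \eqref{eq:CR}, $\tilde h$ strictly increases along oriented diagonals.

Let $w$ be a dual vertex outside the two dual arcs. Its neighbors, in counterclockwise order, form either a cycle or a path whose two ends lie in the same primal arc. Along them $h$ crosses the level $x$ equally often upward and downward. So $w$ has equally many incoming and outgoing diagonals.

We can therefore extend the diagonal of $Q$ forward and backward until the path reaches the dual arcs. Since $\tilde h$ increases along it and $0\le\tilde h\le1$, the path starts where $\tilde h=0$ and ends where $\tilde h=1$. Horizontal lines are treated in the same way.
\end{proof}

We call the faces used by such a path a \textbf{chain}. Their union is connected and meets two opposite sides. Let $\nu$ equal $\nu_Q$ in the interior of each face $Q$, and $0$ on edges. Define
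\[
g(z)=\nu(z)+\eps^{-1}\,|T(\NN(z,25\eps))|^{1/2},\qquad Q^+=\{z\in\overline\Omega:Q\cap\NN(z,25\eps)\ne\emptyset\}.
\]
The sets $Q^+$ are relatively open, so $g$ is a bounded Borel function.

\begin{lem}\label{lem:g}
\begin{enumerate}[(a)]
\item For every $z\in\overline\Omega$, $\diam T(\NN(z,5\eps))\lesssim\eps g(z)$.
\item For every rectifiable curve $\gamma\subseteq\overline\Omega$ of length at least $\eps$, $\diam T(\gamma)\lesssim\int_\gamma g\,|dz|$.
\item There are functions $n_Q\ge0$, vanishing outside $Q^+$, such that $\int n_Q\,dA\lesssim1$ and $g^2\le\sum_Q|R_Q|\,n_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The projection of $T(\NN(z,5\eps))$ to the real axis is an interval $J$. Let $x\in J$ be a number that is not a value of $h$. Take a face $Q$ meeting $\NN(z,5\eps)$ whose tile meets the line $\re w=x$, and take a chain through $Q$. Note that $Q\subseteq B(z,7\eps)$.

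The chain meets two opposite sides, so it is not contained in $B(z,10\eps)$. Hence one of its dual vertices lies outside $B(z,8\eps)$. Follow the chain from $Q$ until such a vertex is first reached. The diagonals used have total length at least $\eps$. Their faces lie in $B(z,10\eps)$ and form a connected set together with $Q$, so they meet $\NN(z,25\eps)$.

Now integrate over $x\in J$. A face $Q'$ can be used only for a set of $x$ of length $|\Delta_{Q'}h|$. Summing over the faces that meet $\NN(z,25\eps)$, and using \eqref{eq:slope} and Cauchy--Schwarz,
\[
\eps\cdot\text{length}(J)\le\sum_{Q'}|\Delta_{Q'}h||e_{Q'}^\circ|\le\Big(2\sum_{Q'}|Q'|\Big)^{1/2}\Big(\sum_{Q'}|R_{Q'}|\Big)^{1/2}\lesssim\eps\cdot\eps g(z).
\]
Here we used that these faces lie in $B(z,27\eps)$ and that tiles have disjoint interiors. The projection to the imaginary axis is bounded in the same way.

(b) Cut $\gamma$ into arcs of length between $\eps$ and $2\eps$. Each arc lies in $\NN(z,5\eps)$ for each of its points $z$. Apply (a) to each arc and sum.

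(c) By \eqref{eq:slope} we may take $n_Q=|Q|^{-1}1_Q+2\eps^{-2}1_{Q^+}$. The set $Q^+$ lies in a disk of radius $27\eps$.
\end{proof}

Next we replace the tiling map by a continuous function with exact boundary values. Let $\mathrm{Box}(z)$ be the smallest axis-parallel closed rectangle containing $T(\NN(z,5\eps))$.

\begin{lem}\label{lem:Phi}
There is a continuous function $\Phi:\overline\Omega\to\mathbb C$, locally Lipschitz in $\Omega$, such that $\Phi(z)\in\mathrm{Box}(z)$ for all $z$, $|\nabla\Phi|\lesssim g$ almost everywhere, and
\[
\re\Phi=0\text{ on }I_1,\qquad\im\Phi=0\text{ on }I_2,\qquad\re\Phi=L_G\text{ on }I_3,\qquad\im\Phi=1\text{ on }I_4 .
\]
\end{lem}

\begin{proof}
Let $(\lambda_j)_{j\in\eps\mathbb Z^2}$ be a smooth partition of unity with $\lambda_j\ge0$ compactly supported in $B(j,2\eps)$ and $|\nabla\lambda_j|\lesssim1/\eps$. Let $W$ be a component of $\overline\Omega\cap B(j,2\eps)$. If $W$ meets a side, then it meets a face with a vertex in the corresponding discrete arc. Also, $W$ does not meet two opposite sides. So the smallest axis-parallel rectangle containing $T(W)$ has a point $p_W$ that satisfies the boundary condition of every side met by $W$. Put
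\[
\Phi=\sum_j\sum_W\lambda_j1_W\,p_W .
\]
This function is continuous, locally Lipschitz in $\Omega$, and has the stated boundary values. If $z\in W$, then $W\subseteq\NN(z,5\eps)$, so $p_W\in\mathrm{Box}(z)$. Hence $\Phi(z)\in\mathrm{Box}(z)$. Since $\sum_j\nabla\lambda_j=0$, we also get $|\nabla\Phi(z)|\lesssim\eps^{-1}\diam\mathrm{Box}(z)\lesssim g(z)$.
\end{proof}

\subsection{Tiling Maps are Almost Holomorphic}

Every face $Q$ has a diagonal that runs through its interior. Let $z_Q$ be the midpoint of such a diagonal. The segments from $z_Q$ to the four vertices cut $Q$ into four triangles, one on each edge. Let $F$ be the function equal to $h(v)+i\tilde h(w)$ on each triangle based on the edge $vw$. On $Q$, the values of $F$ are corners of $R_Q$. So Lemmas \ref{lem:g}(a) and \ref{lem:Phi} give
\begin{equation}\label{eq:FPhi}
|F-\Phi|\lesssim\eps g .
\end{equation}

\begin{lem}\label{lem:weak}
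If $u$ is Lipschitz with compact support in $\Omega$, then
\[
\Big|\int_\Omega F\,\db u\,dA\Big|\lesssim\eps\sum_Q\nu_Q|Q|\,\|\nabla u\|_{L^\infty(\conv Q)} .
\]
\end{lem}

\begin{proof}
Apply Green's formula on each triangle. The integrals along edges of $G$ cancel, because $F$ has the same value on both sides of an interior edge and $u$ vanishes on $\partial\Omega$. Let $J_Q(p)$ be the integral of $u\,dz$ along the segment from $z_Q$ to $p$. What remains is
\[
2i\int_\Omega F\,\db u\,dA=\sum_Q\Big(i\,\Delta_Q\tilde h\,\big(J_Q(v_2)-J_Q(v_1)\big)-\Delta_Qh\,\big(J_Q(w_2)-J_Q(w_1)\big)\Big).
\]
By \eqref{eq:diag} and \eqref{eq:CR}, $i\,\Delta_Q\tilde h\,e_Q^\bullet=\Delta_Qh\,e_Q^\circ$. So the term of $Q$ is unchanged if we subtract $u(z_Q)$ from $u$. After this subtraction,
\[
J_Q(p)=(p-z_Q)\int_0^1\big(u(z_Q+s(p-z_Q))-u(z_Q)\big)\,ds .
\]
This function of $p$ is Lipschitz on $\conv Q$, with constant $\lesssim\eps\|\nabla u\|_{L^\infty(\conv Q)}$. The claim now follows from \eqref{eq:slope}.
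\end{proof}

The proof compares $J_Q$ at the two ends of a diagonal directly. This is why thin or non-convex faces cause no loss. We now extend the estimate to test functions that do not vanish at the boundary. For a Lipschitz function $k$ on $\cDD$, put
\[
\JJ(k)=\int_\Omega(k\circ f)\,\phi'\,\db\Phi\,dA,\qquad\qquad\theta=\min\{1,\eps/d\}.
\]

\begin{prop}\label{prop:J}
Let $\zeta_0\in\DD$, $r\ge\om$ and $m(\zeta)=(|\zeta-\zeta_0|+r)^{-1}$. If $|k|\lesssim m$ and $|\nabla k|\lesssim m^2$, then
\[
|\JJ(k)|\lesssim\int_\Omega\theta\,g\,|\phi'|\,\big((m+ym^2)\circ f\big)\,dA .
\]
\end{prop}

\begin{proof}
Let $\beta=\min\{1,(d/\eps-10)_+\}$ and $u=\beta\,(k\circ f)\,\phi'$. Where $\beta\ne1$ we have $\theta\ge1/11$. Since $|\nabla\Phi|\lesssim g$, the difference between $\JJ(k)$ and $\int u\,\db\Phi\,dA$ satisfies the stated bound. Next,
\[
\int_\Omega u\,\db\Phi\,dA=-\int_\Omega F\,\db u\,dA-\int_\Omega(\Phi-F)\,\db u\,dA .
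\]
Koebe's estimates give $|\phi''|\lesssim|\phi'|/d$ and $|f'|\asymp(y\circ f)/d$. So $\nabla u$ vanishes on $\{d<10\eps\}$, and elsewhere
\[
|\nabla u|\lesssim Y:=d^{-1}|\phi'|\,\big((m+ym^2)\circ f\big).
\]
If $\conv Q$ meets $\{d\ge10\eps\}$, then $d\ge8\eps$ on $\conv Q$, and $Y$ varies on $\conv Q$ by a bounded factor. For $d$, $|\phi'|$ and $y\circ f$ this follows from Koebe's estimates. For $m\circ f$ it follows from \eqref{eq:small} and $r\ge\om$. By Lemma \ref{lem:weak}, the inequality $\nu\le g$, and \eqref{eq:FPhi}, both integrals on the right are $\lesssim\int_{\{d\ge8\eps\}}\eps\,g\,Y\,dA$. On this set $\eps/d=\theta$.
\end{proof}

\section{Convergence of Tilings to Conformal Maps}\label{sec:conv}

\subsection{The Domain Covered by the Map}\label{sec:own}

\begin{thm}\label{thm:own}
Let $G$ be an orthodiagonal rectangle of mesh at most $\eps$, let $\Omega=\hG$, and suppose that $\om_\alpha(\eps)\le\om\le c$. Then $|L_G-L|\lesssim\om^*$, and $|f_G-f|\lesssim\om^*$ on $\overline\Omega$.
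\end{thm}

\begin{proof}
We regard $\theta$ also as a function on $\DD$, by composing with $\psi$. By \eqref{eq:hyp},
\begin{equation}\label{eq:thy}
\theta\le\min\{1,(\om/y)^{1/\alpha}\}.
\end{equation}

\noindent\textbf{Step 1: an integral identity.} Let $\ell:\RR_L\to\RR_{L_G}$ be the horizontal stretch, so that $\db\ell=(L_G-L)/(2L)$. Put
\[
U=\Phi\circ\phi^{-1}-\ell .
\]
This function is continuous on $\overline{\RR_L}$, and it lies in $W^{1,2}(\RR_L)$ by conformal invariance of the Dirichlet integral. It is real on the horizontal sides and imaginary on the vertical sides. So the form $U\,dw$ is real along $\partial\RR_L$.

Let $k$ be Lipschitz on $\cDD$ and real on $\partial\DD$. Green's formula gives $\re\int_{\RR_L}\db\big(U\cdot(k\circ\Theta)\big)\,dA=0$. Expanding and changing variables, we obtain
\begin{equation}\label{eq:id}
\re\int_\DD(U\circ S)\,S'\,\db k\,dA=-\re\JJ(k)+\frac{L_G-L}{2L}\,\re\int_\DD k\,|S'|^2\,dA .
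\end{equation}
For $k=1$ this reads $L_G-L=2\re\JJ(1)$. By Proposition \ref{prop:J} with $\zeta_0=0$ and $r=1$,
\begin{equation}\label{eq:L}
|L_G-L|\lesssim\int_\Omega\theta\,g\,|\phi'|\,dA .
\end{equation}
Lemma \ref{lem:g}(c) gives $\int g^2\,dA\lesssim L_G$. By Cauchy--Schwarz, \eqref{eq:theta} and \eqref{eq:thy},
\[
|L_G-L|^2\lesssim L_G\int_\DD\min\{1,\om/y\}^2\,\tau^{-1}\,dA .
\]
The last integral tends to $0$ with $\om$, uniformly in $L$. So for small $c$ we have $L/2\le L_G\le2L$.

\medskip\noindent\textbf{Step 2: the energy is controlled by the error.} Define
\[
M=\max\Big\{\om^*,\ \sup_{z\in\overline\Omega}\ \sup_{p\in T(\{z\})}\big|\Theta(\ell^{-1}(p))-f(z)\big|\Big\},\qquad \tilde g=(g\circ\psi)\,|\psi'|\,(\tau+M)^{1/2},
\]
and set $\tilde g=0$ outside $\DD$. Then $\om\le\om^*\le M\le2$. Our goal is to show that $M\lesssim\om^*$.

If $z\in Q^+$ and $w\in\ell^{-1}(R_Q)$, then \eqref{eq:small} gives $|\Theta(w)-f(z)|\le M+K_1\om\le2K_1M$. In particular $\tau(f(z))+M\lesssim\tau(\Theta(w))+M$. Let $E\subseteq\DD$ be a Borel set, and let $E'$ be its closed $2K_1M$-neighborhood in $\cDD$. By Lemma \ref{lem:g}(c) and the disjointness of the tiles,
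\[
\int_E\tilde g^2\,dA\lesssim\sum_{Q:\,Q^+\cap\psi(E)\ne\emptyset}\ \int_{\ell^{-1}(R_Q)}(\tau\circ\Theta+M)\,dA\le\int_{E'}(\tau+M)|S'|^2\,dA\lesssim|E'|+M^2 .
\]
The last step uses $|S'|^2\asymp1/\tau$ and $\int_{\{\tau<M\}}M/\tau\,dA\lesssim M^2$. Thus, for every disk $\mathcal B$ of radius $s$ and every $b>0$,
\begin{equation}\label{eq:energy}
\int_{\mathcal B}\tilde g^2\,dA\lesssim(s+M)^2,\qquad\int_{\mathcal B\cap\{y\le b\}}\tilde g^2\,dA\lesssim(s+M)(b+M).
\end{equation}

\noindent\textbf{Step 3: a singular integral.} We claim that for every $\zeta_1\in\cDD$,
\begin{equation}\label{eq:sing}
\int_\DD\frac{\theta\,\tilde g\,dA(\zeta)}{|\zeta-\zeta_1|^{1/2}(|\zeta-\zeta_1|+M)^{1/2}}\lesssim(M\om^*)^{1/2}.
\end{equation}
The left side is $\lesssim\sum_sX_s$, where $s$ runs over the powers of $2$ up to $4$ and
\[
X_s=(s(s+M))^{-1/2}\int_{B(\zeta_1,s)\cap\DD}\theta\,\tilde g\,dA .
\]
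For $s\le\om$, Cauchy--Schwarz and \eqref{eq:energy} give $X_s\lesssim(sM)^{1/2}$. These terms sum to $\lesssim(M\om)^{1/2}$.

Let $s>\om$. For $j\ge0$ put $E_j=\{d\circ\psi\le2^j\eps\}$ and $b_j=\min\{1,2^{j\alpha}\om\}$. Then $\theta\le\sum_j2^{1-j}1_{E_j}$ and $b_j\ge\om_\alpha(2^j\eps)$. Apply Cauchy--Schwarz on $E_j\cap B(\zeta_1,s)$, using Lemma \ref{lem:layer} for the area and \eqref{eq:energy} for the energy. This gives
\[
X_s\lesssim\sum_{j\ge0}2^{-j}\,\big(b_j(b_j+M)\big)^{1/2}(b_j/s)^{\kappa/2}.
\]
If $\alpha<1$, then $b_j+M\le2^{j\alpha+1}M$ and $\alpha(1+\kappa/2)<1$. So $X_s\lesssim(M\om)^{1/2}(\om/s)^{\kappa/2}$, and the sum over $s>\om$ is $\lesssim(M\om)^{1/2}$. If $\alpha=1$, then $X_s\lesssim\om\log(1/\om)+(M\om)^{1/2}$, and there are $\lesssim\log(1/\om)$ values of $s$. Their sum is $\lesssim\om^*+(M\om^*)^{1/2}\le2(M\om^*)^{1/2}$. This proves \eqref{eq:sing}.

Under the substitution $z=\psi(\zeta)$, \eqref{eq:theta} gives
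\begin{equation}\label{eq:cov}
g\,|\phi'|\,dA(z)\asymp\tilde g\,(\tau(\tau+M))^{-1/2}\,dA(\zeta).
\end{equation}
So \eqref{eq:L}, together with \eqref{eq:sing} at the four points $a_j$, yields
\begin{equation}\label{eq:L2}
|L_G-L|\lesssim(M\om^*)^{1/2}.
\end{equation}

\noindent\textbf{Step 4: averages of the error.} Let $N$ be a large constant, to be chosen at the end. Implicit constants do not depend on $N$. We may assume that $M>K_1N\om^*$, since otherwise our goal is reached. Put $r=M/N$, so that $r>K_1\om$.

Fix $z\in\overline\Omega$ and $p\in T(\{z\})$. Let $\zeta_0=(1-2r)f(z)$ and $\tau_0=\tau(\zeta_0)$. Then $y(\zeta_0)\ge2r$ and $|\zeta_0-f(z)|\le2r$. We claim that
\begin{equation}\label{eq:avg}
\Big|\frac1{r^2}\int_{B(\zeta_0,r)}(U\circ S)\,S'\,dA\Big|\lesssim N^2\,\frac{(M\om^*)^{1/2}}{\tau_0+M}.
\end{equation}
For $|a|=1$, consider the truncated Schwarz kernel
\[
k(\zeta)=a\,\frac{\overline{\zeta-\zeta_0}}{\max\{|\zeta-\zeta_0|,r\}^2}+\frac{\bar a\,\zeta}{1-\bar\zeta_0\zeta}.
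\]
It is real on $\partial\DD$, and $\db k=ar^{-2}1_{B(\zeta_0,r)}$. Since $|1-\bar\zeta_0\zeta|\ge\max\{|\zeta-\zeta_0|,2r\}$, it satisfies the hypotheses of Proposition \ref{prop:J}. As $a$ is arbitrary, it suffices to bound the right side of \eqref{eq:id}.

Write $\Delta(\zeta)=|\zeta-\zeta_0|+M$. Then $m\le N/\Delta$ and $\tau_0+M\le\tau+\Delta$. Hence
\[
(\tau_0+M)\int_\DD|k||S'|^2\,dA\lesssim N\int_\DD\Big(\frac1\Delta+\frac1\tau\Big)dA\lesssim N .
\]
With \eqref{eq:L2}, this handles the second term in \eqref{eq:id}. For the first term, Proposition \ref{prop:J} and \eqref{eq:cov} give
\[
(\tau_0+M)\,|\JJ(k)|\lesssim N^2\int_\DD\theta\,\tilde g\,\Big(\frac1\Delta+\frac1{(\tau(\tau+M))^{1/2}}\Big)\Big(1+\frac y\Delta\Big)dA .
\]
The part of this integral over $\{y\le2\Delta\}$ is $\lesssim(M\om^*)^{1/2}$, by \eqref{eq:sing} at $\zeta_0$ and at the points $a_j$. On $\{y>2\Delta\}$ we have $\tau\ge y>2\Delta$, and \eqref{eq:thy} gives $\theta y\le\om(\om/\Delta)^{1/\alpha-1}$. Also $\int_{B(\zeta_0,s)}\tilde g\,dA\lesssim s^2$ for $s\ge M$, by \eqref{eq:energy}. So this part is
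\[
\lesssim\om\int_\DD\Big(\frac\om\Delta\Big)^{1/\alpha-1}\frac{\tilde g}{\Delta^2}\,dA\lesssim\om\sum_{j\ge0:\ 2^jM\le4}\Big(\frac\om{2^jM}\Big)^{1/\alpha-1}\lesssim\om^*\le(M\om^*)^{1/2}.
\]
This proves \eqref{eq:avg}.

\medskip\noindent\textbf{Step 5: from averages to values.} Let $\gamma_s=\partial B(\zeta_0,s)\cap\cDD$, where $3r<s<N^{1/2}r$. Note that $N^{1/2}r=MN^{-1/2}$. So for large $N$ we have $2s<\min\{c_0,M,1\}$, and $\gamma_s$ is connected with diameter at least $s$. By Cauchy--Schwarz and \eqref{eq:energy},
\[
\int_{3r}^{N^{1/2}r}\Big(\int_{\gamma_s}\tilde g\,|d\zeta|\Big)^2\frac{ds}s\le2\pi\int_{B(\zeta_0,M)}\tilde g^2\,dA\lesssim M^2 .
\]
The curve $\psi(\gamma_s)$ is rectifiable for almost every $s$, because $\Omega$ has finite area. We can therefore fix such an $s$ with $\int_{\gamma_s}\tilde g\,|d\zeta|\lesssim M(\log N)^{-1/2}$. Since $s>K_1\om$, \eqref{eq:small} shows that $\psi(\gamma_s)$ has length at least $\eps$. On $\gamma_s$ we have $\tau+M\asymp\tau_0+M$. So Lemma \ref{lem:g}(b) gives
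\[
\diam T(\psi(\gamma_s))\lesssim Z:=\frac M{((\tau_0+M)\log N)^{1/2}}.
\]

Let $E=\psi(\overline{B(\zeta_0,s)}\cap\cDD)$. The image under $f$ of any chain has diameter at least $c_0>2s$. So every chain that meets $E$ also meets $\psi(\gamma_s)$. By Lemma \ref{lem:chain}, the connected sets $T(E)$ and $T(\psi(\gamma_s))$ have the same projections to both axes. Thus $\diam T(E)\lesssim Z$.

The set $E$ contains $z$. By \eqref{eq:small}, it also contains $\NN(\psi(\zeta),5\eps)$ for every $\zeta\in B(\zeta_0,r)$. For such $\zeta$, Lemma \ref{lem:Phi} gives $|\Phi(\psi(\zeta))-p|\lesssim Z$. Moreover, by \eqref{eq:theta},
\[
|S(\zeta)-\phi(z)|\lesssim\frac r{(\tau_0+r)^{1/2}}\le\frac M{(N(\tau_0+M))^{1/2}}\le Z .
\]
So $U\circ S$ differs from the constant $P=p-\ell(\phi(z))$ by $\lesssim Z$ on $B(\zeta_0,r)$. On this disk $|S'|\asymp\tau_0^{-1/2}$, and the mean of $S'$ is $S'(\zeta_0)$. Combining this with \eqref{eq:avg}, we find
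\[
|P|\lesssim\frac{\xi M}{(\tau_0+M)^{1/2}},\qquad\text{where }\ \xi=\frac1{(\log N)^{1/2}}+N^2\Big(\frac{\om^*}M\Big)^{1/2}.
\]

\noindent\textbf{Step 6: conclusion.} Since $\tau(f(z))\le\tau_0+M$, \eqref{eq:theta} gives
\[
|\Theta(\ell^{-1}(p))-f(z)|\lesssim|P|\big((\tau_0+M)^{1/2}+|P|\big)\lesssim(\xi+\xi^2)M .
\]
We have assumed $M>\om^*$, so the supremum of the left side over $z$ and $p$ is $M$. Hence $\xi\ge c_1$ for some $c_1>0$ independent of $N$. Fix $N$ so large that $(\log N)^{-1/2}\le c_1/2$. Then $M\le4c_1^{-2}N^4\om^*$. The theorem now follows from \eqref{eq:L2} and \eqref{eq:stretch}.
\end{proof}

\begin{rem}
Combine Theorem \ref{thm:own} with \eqref{eq:half}, Lemma \ref{lem:diam} and \eqref{eq:theta}. For $\eps\le c\rho$ and connected $E\subseteq\hG$, we get $\diam T(E)\lesssim((\diam E+\eps)/\rho)^{1/4}$. So tiling maps are H\"older above the mesh scale, up to the boundary. The modulus of continuity in \cite[Theorem 3.3]{BP24} is logarithmic.
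\end{rem}

\subsection{Changing the Domain}

We now return to the setting of Theorem \ref{thm:main}. Put $\eta=\delta+\eps$ and $\om=\om_\alpha(\eta)\le c$. Let $\widehat L$, $\widehat f$, $\widehat I_j$ and $\widehat\om_\alpha$ be the objects attached to the conformal rectangle $\hG$. Let $\Omega_s$ be the component of $\{d>s\}$ containing $z_0$. By \eqref{eq:hyp},
\begin{equation}\label{eq:core}
\{y>\om\}\subseteq f(\Omega_\eta).
\end{equation}

\begin{lem}\label{lem:sides}
Every point of $f(\widehat I_j)$ is within $K\om$ of $f(I_j)$, and $\Omega_\eta\subseteq\hG$.
\end{lem}

\begin{proof}
Let $v$ be a vertex of the $j$-th discrete arc, and let $\gamma$ be the crosscut from the definition of a good approximation. By Lemma \ref{lem:diam}, $f(\gamma)$ cuts off a piece of $\DD$ of diameter $\lesssim\om$. The closure of this piece cannot contain the image of the side opposite to $I_j$. So it contains $f(v)$ and meets $f(I_j)$. The piece does not contain $0$, and $\gamma$ does not meet $\Omega_\delta$. Therefore $v\notin\Omega_\delta$.

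Every point $p\in\widehat I_j$ lies on an edge ending at such a vertex $v$. Lemma \ref{lem:diam} now gives the first claim. Also $p\notin\Omega_\eta$, since otherwise the whole edge would lie in $\Omega_\delta$. By the first claim, the curve $f(\partial\hG)$ winds once around $0$, so $z_0\in\hG$. The connected set $\Omega_\eta$ contains $z_0$ and avoids $\partial\hG$, so it lies in $\hG$.
\end{proof}

Comparisons of the Riemann maps of nearby domains are classical; see Warschawski \cite{Wa50}. We need the following form, in which no logarithm appears for $\alpha<1$.

\begin{prop}\label{prop:stab}
We have $|\widehat L-L|\lesssim\om^*$ and $\widehat\om_\alpha(\eta)\lesssim\om$. Moreover $|\widehat f-f|\lesssim\om^*$ on $\{|f|<1-\om\}$. Under the hypothesis of Theorem \ref{thm:main}(iii), $|\widehat f-f|\lesssim\om^*+\lambda$ on the closure of $\hG$.
\end{prop}

\begin{proof}
Let $f_1:\hG\to\DD$ be the conformal map with $f_1(z_0)=0$ and $f_1'(z_0)/f'(z_0)>0$. Put $\mathcal D=f(\hG)$ and $\Psi=f_1\circ\psi:\mathcal D\to\DD$. Let $H=\log(\Psi(\zeta)/\zeta)$, with $H(0)$ real, and let $u=\re H$. By the Schwarz lemma applied to $\Psi^{-1}$, we have $0\le u\le\log(1/|\zeta|)$.

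\medskip\noindent\textbf{Step 1: the interior.} By Koebe's estimates there is $K_2\ge2$ with the following property. If $d(\psi(\zeta))\le2\eta$, then $B(\zeta,y(\zeta)/2)$ lies in $E=\{d\circ\psi\le K_2\eta\}$. Consider the superharmonic function
\[
V(\zeta)=\int_E\log\Big|\frac{1-\bar\xi\zeta}{\zeta-\xi}\Big|\,\frac{dA(\xi)}{y(\xi)} .
\]
The logarithm is at least $\log2$ on $B(\zeta,y(\zeta)/2)$. So $V\gtrsim y\gtrsim u$ on the boundary of $f(\Omega_{2\eta})$, which is a compact subset of $\mathcal D$. By the maximum principle, $u\lesssim V$ on $f(\Omega_{2\eta})$, and this set contains $\{y>2\om\}$.

The logarithm is also at most $2y(\zeta)y(\xi)/|\zeta-\xi|^2$. Suppose that $y=y(\zeta)\ge4K_2\om$. Since $E\subseteq\{y\le K_2\om\}$, it avoids $B(\zeta,y/2)$. Lemma \ref{lem:layer} gives
\[
u(\zeta)\lesssim y\sum_{j\ge0}\frac{|E\cap B(\zeta,2^jy)|}{(2^jy)^2}\lesssim\om\,(\om/y)^\kappa .
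\]
As $u$ is nonnegative and harmonic in $B(\zeta,y/2)$, we get $|H'(\zeta)|=|\nabla u(\zeta)|\lesssim(\om/y)^{1+\kappa}$. Also $H(0)=u(0)\lesssim\om$. Integrating along radii gives $|H|\lesssim\om^*$. Hence
\begin{equation}\label{eq:Psi}
|\Psi(\zeta)-\zeta|\lesssim\om^*
\end{equation}
on $\{y\ge4K_2\om\}$.

\medskip\noindent\textbf{Step 2: radial segments.} By \eqref{eq:core} and Lemma \ref{lem:sides}, $\partial\mathcal D\subseteq\{y\le\om\}$. So
\[
1-|\Psi(\zeta)|\le y(\zeta)\le\dist(\zeta,\partial\mathcal D)+\om .
\]
In other words, the map $\Psi$ satisfies $\om_1(\om)\le2\om$. By Lemma \ref{lem:diam} applied to $\Psi$, any segment in $\mathcal D$ of length $\lesssim\om$ has an image of diameter $\lesssim\om$. Therefore \eqref{eq:Psi} holds along each radius $[0,\xi)$, $\xi\in\partial\DD$, until the radius first leaves $\mathcal D$. In particular it holds on $\{y>\om\}$. Taking a limit point in $\partial\hG$ of the preimage of this initial part of the radius, we find $p_\xi\in\partial\hG$ with
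\begin{equation}\label{eq:pxi}
|f(p_\xi)-\xi|\le\om,\qquad|f_1(p_\xi)-\xi|\lesssim\om^* .
\end{equation}

\noindent\textbf{Step 3: the marked points.} If $\xi\in f(I_j)$ is at distance more than $K\om$ from the ends of this arc, for a large enough $K$, then $p_\xi\in\widehat I_j$ by Lemma \ref{lem:sides}. So each arc $f(I_j)$ is contained in the arc $f_1(\widehat I_j)$ extended by $K\om^*$ at both ends. Both families of four arcs have total length $2\pi$. It follows that corresponding lengths, and then corresponding endpoints, differ by $\lesssim\om^*$.

Smooth dependence on the cross-ratio now gives $|\widehat L-L|\lesssim\om^*$. We have $\widehat f=\mu\circ f_1$ for an automorphism $\mu$ of $\DD$. By \eqref{eq:stretch}, $\mu$ moves four well separated boundary points by $\lesssim\om^*$. So it moves every point of $\cDD$ by $\lesssim\om^*$. With \eqref{eq:Psi}, this proves the bound on $\{|f|<1-\om\}$.

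\medskip\noindent\textbf{Step 4: the bound on $\widehat\om_\alpha$.} For $z\in\hG$ we have $1-|\widehat f(z)|\lesssim1-|f_1(z)|\le1-|f(z)|$. If $z\notin\Omega_\eta$, the right side is at most $\om$ by \eqref{eq:core}. If $z\in\Omega_\eta$, the segment from $z$ to the nearest point of $\partial\hG$ leaves $\Omega_\eta$, so $d(z)\le\dist(z,\partial\hG)+\eta$. In both cases \eqref{eq:hyp} gives $1-|\widehat f(z)|\lesssim\om\max\{1,\dist(z,\partial\hG)/\eta\}^\alpha$.

\medskip\noindent\textbf{Step 5: the boundary.} Suppose that $\sigma$ is as in Theorem \ref{thm:main}(iii). By \eqref{eq:pxi}, the circle homeomorphism $\sigma\circ f_1^{-1}$ moves each point $f_1(p_\xi)$ by $\lesssim\om^*+\lambda$, and these points are $K\om^*$-dense in $\partial\DD$. Since it preserves cyclic order, it moves every point by $\lesssim\om^*+\lambda$. Hence $|f_1-f|\lesssim\om^*+\lambda$ on $\partial\hG$. The maximum principle extends this to $\hG$.
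\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By \eqref{eq:core} and Lemma \ref{lem:sides}, the set $\{|f|<1-\om\}$ lies in $\hG$. By Proposition \ref{prop:stab}, Theorem \ref{thm:own} applies to $G$ with $\eta$, $K\om$ and $2\Lambda$ in place of $\eps$, $\om$ and $\Lambda$. Thus $|L_G-\widehat L|\lesssim\om^*$, and $|f_G-\widehat f|\lesssim\om^*$ on the closure of $\hG$. Together with Proposition \ref{prop:stab}, this gives (i) and the bounds on $|f_G-f|$ in (ii) and (iii).

Let $\ell:\RR_L\to\RR_{L_G}$ be the horizontal stretch. Suppose that $|f_G(z)-f(z)|\lesssim x$, where $x\ge\om^*$. By (i) and \eqref{eq:stretch}, $|\Theta(\ell^{-1}(\phi_G(z)))-\Theta(\phi(z))|\lesssim x$. So \eqref{eq:theta} gives
\[
|\ell^{-1}(\phi_G(z))-\phi(z)|\lesssim\frac x{\sqrt x+t(\phi(z))}.
\]
Finally, $\ell$ moves points by $\lesssim\om^*$, which is at most a constant times the right side.
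\end{proof}

\begin{rem}
Some hypothesis like the one in (iii) is needed. Let $\Omega$ be a square whose bottom edge lies inside $I_2$. Cover it by a square grid, and delete all but the first face of the second row from the bottom. This is a good approximation with $\delta\lesssim\eps$. The bottom row is now a dead-end corridor with an entrance of width $\eps$. By Theorem \ref{thm:own}, $\phi_G$ is nearly constant on this corridor, while $\phi$ is not.
\end{rem}

\section{Optimality of the Rates}\label{sec:opt}

Consider the three errors
\[
e_1=|L_G-L|,\qquad e_2=\sup_{\{|f|\le2/3\}}|\phi_G-\phi|,\qquad e_3=\sup_{\hG}|\phi_G-\phi|^2 .
\]
Theorem \ref{thm:main} bounds $e_1$ and $e_2$ by $K\om^*$. It also bounds $e_3$ by $K\om^*$ when (iii) applies with $\lambda\lesssim\om^*$.

\begin{thm}\label{thm:opt}
In the following, $n$ ranges over large even integers.
\begin{enumerate}[(a)]
\item There is a fixed conformal rectangle with good approximations by pieces of the square grid, with $\delta,\eps\asymp1/n$, for which $e_1,e_2,e_3\gtrsim n^{-1/2}$.
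\item Let $\frac12\le\alpha<1$ and $i\in\{1,2,3\}$. There are orthodiagonal rectangles $G_n$, made of rhombi of side $1/n$, such that for $\Omega=\hG_n$ we have $L\asymp1$, $\om_\alpha(1/n)\lesssim n^{-\alpha}$ and $e_i\gtrsim n^{-\alpha}$.
\item There is a fixed conformal rectangle with $\om_1(\eta)\asymp\eta$, and good approximations with $\delta+\eps\asymp1/n$, for which $e_1\gtrsim n^{-1}\log n$.
\end{enumerate}
\end{thm}

Part (b) shows that discretization alone produces errors of this size, with no error in the boundary. We begin by measuring the effect of moving the marked points.

\begin{lem}\label{lem:sens}
Give a conformal rectangle $\Omega$ a second marking, with data $L^\sharp$, $\phi^\sharp$, $I_j^\sharp$, such that $I_1\subseteq I_1^\sharp$ and $I_3\subseteq I_3^\sharp$. Let $a_j^\sharp$ be the images under $f$ of the new marked points, and suppose that $a=\max_j|a_j-a_j^\sharp|\le c$. Then $L-L^\sharp\asymp a$, and $\sup_{\{|f|\le1/2\}}|\phi-\lambda\phi^\sharp|\gtrsim a$ for every $\lambda>0$.
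\end{lem}

\begin{proof}
The extremal length is a smooth function of the four points, with nonvanishing partial derivatives. By monotonicity, each of the four displacements decreases it. This gives the first claim.

Put $S^\sharp=\phi^\sharp\circ\psi$. By the Schwarz--Christoffel formula, $q=(S')^{-2}$ and $q^\sharp=(\lambda(S^\sharp)')^{-2}$ are quartic polynomials with roots $a_j$ and $a_j^\sharp$. Let $e$ be the supremum in the statement, which we may assume is small. Cauchy's estimates give $|q-q^\sharp|\lesssim e$ on $\{|\zeta|\le\frac14\}$. Since these are quartics, the same holds on $\cDD$. So $|a_j-a_j^\sharp|\lesssim|q(a_j^\sharp)|\lesssim e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(a) Let $\Omega=(-1,1)^2\setminus[0,1)$, with $A=-i$, $B=0$, $C=i$ and $D=-1$. Let $G_n$ consist of the squares of $\frac1n\mathbb Z^2$ in $[-1,1]^2$, except those in $[0,1]\times[-\frac1n,0]$. Color it so that $0$ is primal. Fix a large integer $k$, and mark the vertices $-i$, $2k/n$, $i$, $-1$. Then $G_n$ is a $(Kk/n,1/n)$-good approximation of $\Omega$.

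Let $\sharp$ denote the marking of $\Omega$ in which $B$ is moved to the point $2k/n$ on the upper side of the slit. For this marking $G_n$ is $(K/n,1/n)$-good, with $K$ independent of $k$. Near the tip $f$ behaves like a square root, so $a\asymp(k/n)^{1/2}$. Corollary \ref{cor:univ} for the marking $\sharp$, together with Lemma \ref{lem:sens}, gives
\[
e_1,e_2\ge(c\,k^{1/2}-K)\,n^{-1/2}.
\]
As $z\to2k/n$ within $\hG_n$, we have $|\phi(z)|\asymp(k/n)^{1/4}$, while $|\phi_{G_n}(z)|\lesssim n^{-1/4}$ by Theorem \ref{thm:own}. Taking $k$ large proves (a).

\medskip(b) Let $G$ be an orthodiagonal rectangle with $\Omega=\hG$ and $\om_\alpha(\eps)\le c$. Let $\sharp$ denote the marking by the endpoints $A^\circ,B^\circ,C^\circ,D^\circ$ of the dual arcs. By \eqref{eq:small}, it satisfies the hypotheses of Lemma \ref{lem:sens}.

Exchange the two colors and mark $B^\circ,C^\circ,D^\circ,A^\circ$, in this order. The result is an orthodiagonal rectangle $G'$ with the same tiling, up to a similarity:
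\[
L_{G'}=1/L_G,\qquad\phi_{G'}=-i(\phi_G-L_G)/L_G .
\]
Its continuous data are $1/L^\sharp$ and $-i(\phi^\sharp-L^\sharp)/L^\sharp$. So the errors of $G'$ are $|1/L_G-1/L^\sharp|$ and $|\phi_G/L_G-\phi^\sharp/L^\sharp|$. With $\lambda=L_G/L^\sharp$,
\[
\phi-\lambda\phi^\sharp=(\phi-\phi_G)+L_G\big(\phi_G/L_G-\phi^\sharp/L^\sharp\big).
\]
Put $b=|f(B^\circ)-f(B^\bullet)|$. Lemma \ref{lem:sens} gives $e_i(G)+e_i(G')\gtrsim b$ for $i=1,2$. The same holds for $i=3$, because $\phi^\sharp(B^\circ)=0$ and $|\phi(B^\circ)|\asymp b^{1/2}$. The Riemann maps for the two markings differ by an automorphism of $\DD$ close to a rotation, so their functions $\om_\alpha$ are comparable. It remains to find examples with $b\gtrsim n^{-\alpha}$; then one of $G$ and $G'$ is as required.

For $\alpha>\frac12$, put $\vartheta=\pi/(2\alpha)$. Take the union of the rhombus spanned by $1,e^{i\vartheta}$ and the rhombus spanned by $e^{i\vartheta},e^{2i\vartheta}$. Cut each into $n^2$ equal rhombi, and mark $e^{2i\vartheta},0,1,e^{i\vartheta}$. This polygon has angle $\pi/\alpha$ at $0$, and its other angles are less than $\pi$. So $\om_\alpha(1/n)\lesssim n^{-\alpha}$ and $b\asymp n^{-\alpha}$.

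For $\alpha=\frac12$, use the maps $G_n$ from (a), for which $\om_{1/2}(1/n)\lesssim n^{-1/2}$ by \eqref{eq:half}. By Proposition \ref{prop:stab} and Lemma \ref{lem:sens}, moving $B^\bullet$ from $0$ to $2k/n$ changes the extremal length of $\hG_n$ by at least $(ck^{1/2}-K)n^{-1/2}$. By Lemma \ref{lem:sens} again, for a large fixed $k$, one of the $2k$ edges in $[0,2k/n]$ has an image of diameter $\gtrsim n^{-1/2}$ under the Riemann map of $\hG_n$. Put $B^\bullet$ at the left end of that edge. If necessary, exchange the colors and move the other three marks by one step.

\medskip(c) Let $\Omega=(-1,1)^2$, with $A=i$, $B=-1$, $C=-i$ and $D=1$. Let $G_n$ consist of the squares of $n^{-2}\mathbb Z^2$ in $\overline\Omega$, except those in $X=[-1,-1+\frac1n]\times[0,1]$. With the same marked points, this is a $(K/n,n^{-2})$-good approximation.

For $0<v<1$, let $x(v)$ be the largest real part of a point of $\phi(X)$ at height $v$, or $0$ if there is none. The horizontal segment at height $v$ from $x(v)$ to $L$ joins the first and third sides of $\phi(\hG_n)$. The modulus of this family of segments, and Jensen's inequality, give
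\[
\frac1{\widehat L}\ge\int_0^1\frac{dv}{L-x(v)}\ge\frac1{L-|\phi(X)|}.
\]
Near $B$ we have $|\phi'(z)|^2\asymp1/|z+1|$, so $|\phi(X)|\gtrsim n^{-1}\log n$. On the other hand, Theorem \ref{thm:own} with $\alpha=\frac12$ gives $|L_{G_n}-\widehat L|\lesssim n^{-1}$.
\end{proof}

\appendix
\section{Elementary Results in Complex Analysis}

Both of the following lemmas are classical. We include the short proofs because we need constants that do not depend on the map. The first is a form of Wolff's lemma \cite[Proposition 2.2]{Po92}.

\begin{lem}\label{lem:wolff}
For every $a>0$ there is $c(a)>0$ with the following property. If $\chi$ is univalent on $\DD$ and $E\subseteq\DD$ is connected with $\diam E\ge a$, then $\diam\chi(E)\ge c(a)|\chi'(0)|$.
\end{lem}

\begin{proof}
Normalize so that $\chi(0)=0$ and $\chi'(0)=1$, and suppose that $\lambda=\diam\chi(E)<1/32$. The map $\chi^{-1}$ is defined and bounded by $1$ on $B(0,\frac14)$. So if $\chi(E)$ meets $B(0,\frac1{16})$, then $\diam E\lesssim\lambda$.

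Otherwise, fix $x\in\chi(E)$. For $\lambda<r<\frac1{16}$, the circle $|z-x|=r$ separates $\chi(E)$ from $0$. Let $l(r)$ be the length of its preimage under $\chi$. Cauchy--Schwarz gives $\int l(r)^2\,dr/r\le2\pi|\DD|$. So $l(r)^2\le2\pi^2/\log(1/(16\lambda))$ for some such $r$. One component of the preimage separates $E$ from $0$. It is either a closed curve surrounding $E$ or a crosscut of $\DD$. In both cases $\diam E\lesssim l(r)$. Thus $\diam E\to0$ as $\lambda\to0$, uniformly in $\chi$.
\end{proof}

The second is the integral means estimate of Clunie and Pommerenke \cite{CP67}; see also \cite[Chapter 8]{Po92}.

\begin{lem}\label{lem:means}
If $\chi$ is univalent on $\DD$, $p>0$ and $0\le r<1$, then
\[
\frac1{2\pi}\int_0^{2\pi}\Big|\frac{\chi'(0)}{\chi'(re^{it})}\Big|^p\,dt\le(1-r^2)^{-9p^2}.
\]
\end{lem}

\begin{proof}
Denote the two sides by $J(r)$ and $Y(r)$. The Laplacian of $|\chi'|^{-p}$ equals $p^2|\chi'|^{-p}|\chi''/\chi'|^2$. So \eqref{eq:koebe} gives $(rJ')'\le36p^2r(1-r^2)^{-2}J$. A direct computation gives
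\[
(rY')'=36p^2r(1+9p^2r^2)(1-r^2)^{-2}\,Y .
\]
Hence $r(J'Y-JY')$ is nonincreasing, and it vanishes at $0$. So $J/Y$ is nonincreasing, and $J(0)=Y(0)=1$.
\end{proof}

\begin{thebibliography}{BCLR25}

\bibitem[ALP21]{ALP21} N. Albin, J. Lind and P. Poggi-Corradini. Convergence of the probabilistic interpretation of modulus. arXiv:2106.11418.

\bibitem[BCLR25]{BCLR25} M. Basok, D. Chelkak, B. Laslier and M. Russkikh. Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation. arXiv:2511.06587.

\bibitem[BP24]{BP24} I. Binder and D. Pechersky. Orthodiagonal maps, tilings of rectangles, and their convergence to conformal maps. arXiv:2407.20851.

\bibitem[BS16]{BS16} A. Bobenko and M. Skopenkov. Discrete Riemann surfaces: linear discretization and its convergence. \textit{J. Reine Angew. Math.}, 720: 217--250, 2016.

\bibitem[BG24]{BG24} A. Bou-Rabee and E. Gwynne. Random walk on sphere packings and Delaunay triangulations in arbitrary dimension. arXiv:2405.11673.

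\bibitem[BSST40]{BSST40} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte. The dissection of rectangles into squares. \textit{Duke Math. J.}, 7: 312--340, 1940.

\bibitem[CLR23]{CLR23} D. Chelkak, B. Laslier and M. Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. \textit{Proc. Lond. Math. Soc.}, 126: 1656--1739, 2023.

\bibitem[CS12]{CS12} D. Chelkak and S. Smirnov. Universality in the 2D Ising model and conformal invariance of fermionic observables. \textit{Invent. Math.}, 189: 515--580, 2012.

\bibitem[CP67]{CP67} J. Clunie and Ch. Pommerenke. On the coefficients of univalent functions. \textit{Michigan Math. J.}, 14: 71--78, 1967.

\bibitem[GP19]{GP19} A. Georgakopoulos and C. Panagiotis. Convergence of square tilings to the Riemann map. arXiv:1910.06886.

\bibitem[GJN20]{GJN20} O. Gurel-Gurevich, D. C. Jerison and A. Nachmias. The Dirichlet problem for orthodiagonal maps. \textit{Adv. Math.}, 374: 107379, 2020.

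\bibitem[HS96]{HS96} Z.-X. He and O. Schramm. On the convergence of circle packings to the Riemann map. \textit{Invent. Math.}, 125: 285--305, 1996.

\bibitem[LL26]{LL26} A. Lin and C. Liu. Uniform convergence of canonical discrete uniformization on equilateral approximations. arXiv:2610.26798.

\bibitem[Pe25]{P25} D. Pechersky. A polynomial rate of convergence for the Dirichlet problem on orthodiagonal maps. arXiv:2503.20284.

\bibitem[Po92]{Po92} Ch. Pommerenke. \textit{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[RS87]{RS87} B. Rodin and D. Sullivan. The convergence of circle packings to the Riemann mapping. \textit{J. Differential Geom.}, 26: 349--360, 1987.

\bibitem[Sk13]{Sk13} M. Skopenkov. The boundary value problem for discrete analytic functions. \textit{Adv. Math.}, 240: 61--87, 2013.

\bibitem[Sm01]{Sm01} S. Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \textit{C. R. Acad. Sci. Paris}, 333: 239--244, 2001.

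\bibitem[Wa50]{Wa50} S. E. Warschawski. On the degree of variation in conformal mapping of variable regions. \textit{Trans. Amer. Math. Soc.}, 69: 335--356, 1950.

\end{thebibliography}
\end{document}
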